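\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{titlesec}
\titleformat{\subsubsection}[runin]{\normalfont\bfseries}{\thesubsubsection.}{3pt}{}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\LL}{\mathbb L}
\renewcommand{\O}{\mathcal O}
\renewcommand{\P}{\mathbb P}
\newcommand{\di}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\operatorname{GL}}
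\newcommand{\Tot}{\operatorname{Tot}}
\renewcommand{\Im}{\operatorname{Im}}

\title{All algebraic structures on the complement of a square-zero elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $E$ be a smooth elliptic curve of square zero on a rational surface $X$. Abasheva and D\'eev proved that $X-E$ has countably many algebraic structures if the normal bundle of $E$ is Diophantine. We show that there are always infinitely many, and we find all analytic compactifications of $X-E$ whenever the normal bundle is non-torsion. If $X$ is the blow-up of $\P^2$ in {\em any} nine points of a smooth cubic, we list the algebraic structures on $X-E$ by an {\bf explicit formula} and prove a {\bf Torelli theorem} for these open surfaces. Finally, we show that the class of an elliptic curve in the analytic Grothendieck ring of varieties is zero.
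\end{abstract}

\tableofcontents

\section{Introduction}

Two algebraic varieties can be biholomorphic without being isomorphic. By an {\em algebraic structure} on a complex manifold $M$ we mean an isomorphism class of algebraic varieties biholomorphic to $M$. We study the case $M=X-E$, where $X$ is a smooth projective rational surface and $E\subset X$ is a smooth elliptic curve with $E^2=0$. The basic example is the blow-up of $\P^2$ in nine points of a smooth cubic. What is known depends on the arithmetic of the normal bundle $N\in\operatorname{Pic}^0(E)$.

\begin{itemize}
\item If $N$ is torsion, then $E$ supports a fiber of an elliptic fibration. Log-transforms in this fiber give infinitely many algebraic structures on $M$ \cite[Ch.\:I]{FM}.
\item If $N$ is Diophantine, then $E$ has a holomorphic tubular neighbourhood \cite{Arn}. Abasheva and D\'eev \cite{AD} use it to define {\em Hopf transforms}, which replace $E$ by other elliptic curves. Their main theorem says that $M$ then has countably many algebraic structures. They ask which nine points one must blow up to get a given Hopf transform \cite[Problem 1]{AD}.
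\item For the remaining $N$ this method is not available. Filip and Tosatti \cite{FT} showed that for a dense $G_\delta$ set of nine-tuples on any smooth cubic, $N$ is non-torsion and $E$ has no holomorphic tubular neighbourhood.
\end{itemize}

Our first result removes the Diophantine condition. The end of $M$ is diffeomorphic to $T^3\times\R$, and we put $\Gamma=H_1(T^3,\Z)$.

\begin{thm}[Theorems \ref{infinitely-many} and \ref{non-torsion}]\label{thmA}
Let $E$ be a smooth square-zero elliptic curve on a smooth projective rational surface $X$, and let $M=X-E$.
\begin{enumerate}
\item The surface $M$ has infinitely many algebraic structures.
\item Suppose that $N$ is non-torsion. Then every minimal analytic compactification of $M$ is projective and has a smooth elliptic curve as boundary. Taking the meridian of the boundary gives a bijection between these compactifications and the primitive vectors of $\Gamma$ in an open half-space. In particular, the set of algebraic structures is countably infinite.
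\end{enumerate}
\end{thm}

The assumption in the second part is needed: for trivial $N$ there can be uncountably many algebraic structures (\ref{uncountable}). For blow-ups of nine points, however, we get a complete answer with no assumption at all. Given a lattice $\Lambda\subset\C$, embed $\C/\Lambda$ in $\P^2$ as a Weierstrass cubic. For $u\in\C^9$ let $X(\Lambda,u)$ be the blow-up of the images of $u_1,\dots,u_9$, and let $M(\Lambda,u)$ be the complement of the strict transform of the cubic. The points may collide; each one is taken on the current strict transform.

\begin{thm}[Theorems \ref{nine-points} and \ref{torelli}]\label{thmB}
Let $\Lambda=\Z\omega_1+\Z\omega_2$, let $u\in\C^9$ be arbitrary, and put $\omega_3=u_1+\dots+u_9$. For $g\in\GL_3(\Z)$ write $(\omega_1',\omega_2',\omega_3')=(\omega_1,\omega_2,\omega_3)g$ and
\begin{equation}\label{formula}
\Lambda_g=\Z\omega_1'+\Z\omega_2',\qquad u_g=(u_1,\dots,u_8,\ \omega_3'-u_1-\dots-u_8).
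\end{equation}
Call $g$ {\em admissible} if $\omega_1',\omega_2'$ are linearly independent over $\R$.
\begin{enumerate}
\item The minimal analytic compactifications of $M(\Lambda,u)$ are, up to isomorphism, exactly the surfaces $X(\Lambda_g,u_g)$ with $g$ admissible. Its algebraic structures are exactly the varieties $M(\Lambda_g,u_g)$.
\item The surfaces $M(\Lambda,u)$ and $M(\Lambda',u')$ are biholomorphic if and only if some isometry of their second homology lattices matches, up to a scalar, the periods of their logarithmic $2$-forms.
\end{enumerate}
\end{thm}

We also determine which of the varieties $M(\Lambda_g,u_g)$ are isomorphic. For almost all $(\Lambda,u)$ the algebraic structures are in bijection with $\P^2(\Q)$. Formula (\ref{formula}) solves \cite[Problem 1]{AD}, so Theorem \ref{thmB} adds to \cite{AD} in the Diophantine case too.

\hfill

The proofs have two halves. To construct compactifications, we note that the end of $M$ is exponentially close to the end of $\Tot(N)-E$, and that this is enough to fill it in along any primitive vector in a half-space of $\Gamma$. Filling theorems of this kind are not new. Haskins, Hein and Nordstr\"om \cite[Sect.\:3]{HHN} proved one for asymptotically cylindrical ends with trivial or torsion normal bundle at infinity. Recently Chen and Wei \cite{CW} compactified ALH gravitational instantons to blow-ups of $\P^2$ along a cubic, modelling the end on a punctured flat line bundle. We include a short proof of the local statement that we need. Its use of $L^2$-estimates follows an idea of Hein, Sun, Viaclovsky and Zhang \cite{HSVZ}.

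The second half shows that there are no other compactifications. Here nothing is known a priori about the behaviour of a biholomorphism at infinity. In \cite{AD} this step is reduced to Enoki's classification of compactifications of $\Tot(N)$, and the reduction needs a tubular neighbourhood. We argue with a pluriharmonic function on the end instead. That function is supplied by a theorem of Chen, Filip, Sun, Tosatti and Zhang \cite{CFSTZ}, at present a preprint, which we state as Theorem \ref{flat}. Theorems \ref{thmA}(2) and \ref{thmB} rely on it; for Diophantine $N$ Arnold's theorem can be used in its place. Theorem \ref{thmA}(1) does not rely on it. The description of compact pairs $(X,E)$ by periods is classical \cite{Loo,Harb,McM}, and periods of such open surfaces also appear in the gluing construction of Koike and Uehara \cite{KU}.

\hfill

Abasheva and D\'eev also introduced the quotient $K_0^{an}$ of the Grothendieck ring of varieties in which biholomorphic varieties are identified. They proved that all elliptic curves have the same class there, and asked whether this class is zero \cite[Problem 2]{AD}. An argument independent of the rest of the paper shows that it is.

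\begin{thm}[Theorem \ref{K-zero}]\label{thmC}
In $K_0^{an}$ the affine line has class $1$, and every abelian variety of positive dimension has class $0$.
\end{thm}

Section \ref{sec-hopf} constructs Hopf transforms in an arbitrary square-zero elliptic curve. Section \ref{sec-rational} proves Theorem \ref{thmA}. Section \ref{sec-nine} proves Theorem \ref{thmB} and gives two examples. Section \ref{sec-K} proves Theorem \ref{thmC} and ends with two questions that we have not settled.

\section{Hopf transforms without tubular neighbourhoods}\label{sec-hopf}

\subsection{Analytic compactifications}

\begin{definition}
A {\em compactification} of a complex surface $M$ is a smooth compact complex surface $Y$ with a curve $D\subset Y$ and a biholomorphism $M\simeq Y-D$. It is {\em minimal} if $D$ contains no $(-1)$-curve. Two compactifications are {\em equivalent} if the identity of $M$ extends to a biholomorphism between them. They are {\em isomorphic} if they are isomorphic as pairs $(Y,D)$.
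\end{definition}

\subsubsection{}\label{alg-to-comp}
Suppose that $M$ has a single end, diffeomorphic to $T^3\times\R$. Then every algebraic structure on $M$ comes from a minimal projective compactification. Indeed, take a smooth projective completion whose boundary is a curve, and contract $(-1)$-curves in the boundary as long as possible. The boundary cannot shrink to a point, since the end is not a punctured ball.

\begin{lemma}\label{algebraic-iso}
Let $D\subset Y$ and $D'\subset Y'$ be smooth elliptic curves on smooth projective surfaces. Every algebraic isomorphism $Y-D\to Y'-D'$ extends to an isomorphism of pairs.
\end{lemma}
\begin{proof}
If the induced birational map were undefined at a point of $D$, its inverse would contract a rational curve to that point. This curve would lie in $D'$, which is impossible. The same argument applies to the inverse map.
\end{proof}

\subsection{Cylindrical ends}

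\subsubsection{}
Let $(z,w)$ be coordinates on $\C^2$ and put $t=\Im w$. A lattice $\Gamma\simeq\Z^3$ in the real hyperplane $\C\times\R$ acts by translations and preserves $t$. The quotient $W_T=\{t>T\}/\Gamma$ is diffeomorphic to $T^3\times(T,\infty)$, and its first homology group is $\Gamma$.

\begin{definition}\label{cylindrical}
An end of a complex surface is {\em cylindrical of type $\Gamma$} if a neighbourhood of it is identified with $W_T$ by a diffeomorphism, with $t\to\infty$ at the end, so that the following holds for some $\delta,r_0>0$ and some constants $C_k$. On each Euclidean ball of radius $r_0$ in $\{t>T\}$ the surface has holomorphic coordinates $(\zeta_1,\zeta_2)$ with
$$\|(\zeta_1-z,\ \zeta_2-w)\|_{C^k}\le C_ke^{-\delta t}\quad\text{for all }k.$$
\end{definition}

\subsubsection{}\label{model}
Let $E$ be a smooth square-zero elliptic curve on a complex surface $S$. Its normal bundle $N$ has degree zero, so it is unitary flat. Let $z$ be a flat coordinate on $E$, and let $y=e^{2\pi iw}$ be the fiber coordinate in a flat unitary frame. Then $\Tot(N)-E=\C^2/\Gamma$ for a lattice $\Gamma\subset\C\times\R$. The {\em meridian} of $E$, that is, the class of a small positive loop around it, is the primitive vector $(0,1)\in\Gamma$. The bundle $N$ is torsion if and only if $w(\Gamma)\subset\Q$.

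\begin{lemma}\label{end-is-cylindrical}
The end of $S-E$ at $E$ is cylindrical of type $\Gamma$.
\end{lemma}
\begin{proof}
Identify a neighbourhood of $E$ with a disc bundle in $N$ by a smooth map which is the identity on $E$ and on the normal bundle. Cover $E$ by finitely many holomorphic charts $(x,\eta)$ of $S$ such that $E=\{\eta=0\}$, $x|_E=z$, and $d\eta=dy$ along $E$. By Taylor's formula
$$x-z=a_1y+a_2\bar y,\qquad \eta-y=b_1y^2+b_2y\bar y+b_3\bar y^2$$
with smooth $a_i,b_i$. Since $\di_w=2\pi iy\di_y$, the functions $x-z$ and $\log(\eta/y)$ are $O(|y|)$ together with all their derivatives in $z,\bar z,w,\bar w$. Take $\zeta_1=x$, $\zeta_2=\frac1{2\pi i}\log\eta$ and $\delta=2\pi$.
\end{proof}

\subsection{Filling in an end}

\subsubsection{}\label{hormander}
We use H\"ormander's theorem in the following form \cite[Ch.\:VIII, Thm.\:6.1]{Dem}. Let $B$ be a Stein manifold of dimension $n$ with a K\"ahler form $\kappa$, and consider a Hermitian line bundle on $B$ with curvature at least $\kappa$. Then every $\db$-closed square-integrable $(n,1)$-form with values in this bundle is $\db$ of a square-integrable $(n,0)$-form.

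\begin{proposition}\label{filling}
Let $M$ have a cylindrical end of type $\Gamma$, and suppose that $(0,1)$ is a primitive vector of $\Gamma$. Then this end can be closed up by a smooth square-zero elliptic curve $F\simeq\C/z(\Gamma)$ with meridian $(0,1)$.
\end{proposition}
\begin{proof}
The group $z(\Gamma)$ is a lattice in $\C$. With $y=e^{2\pi iw}$, the space $W_T$ is a punctured disc bundle in a flat line bundle over $F=\C/z(\Gamma)$. Adding the zero section gives a topological manifold $M\cup F$. We must find holomorphic charts along $F$. Below, $\di$ and $\db$ refer to the complex structure of $M$.

\hfill

{\bf Step 1.} Fix $z_0\in\C$ and $\eps$ with $0<2\eps<\delta$. Over a small disc around $z_0$ consider
$$\rho=|z-z_0|^2+e^{-2\eps t},\qquad B=\{\rho<r^2\}\subset W_T.$$
If $r$ is small, then $t$ is large everywhere on $B$. For the flat complex structure the Levi form of $\rho$ is $|dz|^2+\eps^2e^{-2\eps t}|dw|^2$. By Definition \ref{cylindrical}, the Levi form for the structure of $M$ differs from it by $O(e^{-\delta t})$. Hence for small $r$ the form $\kappa=i\di\db\rho$ is K\"ahler on $B$, and it is bounded below by a positive multiple of $e^{-2\eps t}$ times the Euclidean metric.

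Regard the Lebesgue measure $\mu$ as a metric on $K_B^{-1}$. Its curvature and the form $i\di\db t$ vanish for the flat structure, so they are $O(e^{-\delta t})$. Therefore both lie between $-A\kappa$ and $A\kappa$ for some $A>0$. The function $t+A\rho-\log(r^2-\rho)$ is then a strictly plurisubharmonic exhaustion, and $B$ is Stein.

\hfill

{\bf Step 2.} For large $A'$ the metric $e^{2\eps t-A'\rho}\mu$ on $K_B^{-1}$ has curvature at least $\kappa$. Let $\alpha$ be one of the closed $(0,1)$-forms $\db z$, $\db w$; both are single-valued on $B$. We have $|\alpha|_\kappa^2\le Ce^{(2\eps-2\delta)t}$, so $\int_B|\alpha|^2_\kappa e^{2\eps t}\mu<\infty$. View $\alpha$ as a $K_B^{-1}$-valued $(2,1)$-form. By \ref{hormander} there are functions $f_1,f_2$ on $B$ with
$$\db f_1=\db z,\qquad \db f_2=\db w,\qquad \int_B|f_j|^2e^{2\eps t}\mu<\infty.$$
In the charts $(\zeta_1,\zeta_2)$ the interior estimate for $\db$ bounds the $C^1$-norm of $f_j$ on a ball by the $L^2$-norm of $f_j$ and the $C^1$-norm of $\db f_j$ on the doubled ball. So $f_j$ and $df_j$ are $O(e^{-\eps t})$ on $B'=\{|z-z_0|<r/2,\ t>T'\}$ for large $T'$.

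\hfill

{\bf Step 3.} The functions $\hat z=z-f_1$ and $\hat y=ye^{-2\pi if_2}$ are holomorphic on $B'$. Increase $T'$ so that $(f_1,f_2)$ is $\frac12$-Lipschitz on the universal cover of $B'$, which is a convex subset of $\C^2$. Then $(z-f_1,w-f_2)$ is injective on this cover and commutes with $w\mapsto w+1$. Hence $(\hat z,\hat y)$ is injective on $B'$.

This map extends continuously over $\{y=0\}$ by $(z,0)$, and the extension is still injective. By invariance of domain it is a chart of $M\cup F$. The transition maps between such charts are continuous, and they are holomorphic off $\{\hat y=0\}$. By Riemann's extension theorem they are holomorphic. In the resulting complex surface $F$ is a smooth curve with local coordinate $z$. Topologically it is the zero section of a flat bundle, so $F^2=0$ and the meridian is $(0,1)$.
\end{proof}

\subsection{Hopf transforms}

\subsubsection{}\label{change}
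Keep the notation of \ref{model}, and let $v\in\Gamma$ be a primitive vector with $w(v)>0$. The linear change of coordinates
$$z'=z-\frac{z(v)}{w(v)}\,w,\qquad w'=\frac{w}{w(v)}$$
preserves $\C\times\R$, multiplies $t$ by a positive number, and takes $v$ to $(0,1)$. The end of $S-E$ is still cylindrical in the new coordinates, with other values of $\delta$ and $r_0$. So Proposition \ref{filling} applies.

\begin{definition}
The resulting surface $S_v=(S-E)\cup E_v$ is called a {\em Hopf transform of $S$ along $v$}. The curve $E_v$ has square zero and meridian $v$, and
\begin{equation}\label{graft}
E_v\simeq\C/\{z(\gamma)w(v)-z(v)w(\gamma)\ :\ \gamma\in\Gamma\}.
\end{equation}
\end{definition}

If the tubular neighbourhood in Lemma \ref{end-is-cylindrical} is holomorphic, this is the construction of \cite{AD}, whose term we keep.

\begin{lemma}\label{many-grafts}
Infinitely many of the curves $E_v$ are pairwise non-isomorphic.
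\end{lemma}
\begin{proof}
After rescaling $z$, the lattice $\Gamma$ has a basis $(1,a)$, $(\tau,b)$, $(0,1)$ with $a,b\in\R$ and $\Im\tau>0$. Take $v=(1,a+n)$ for a large integer $n$. The lattice in (\ref{graft}) is spanned by $1$ and $(a+n)\tau-b$. Its $j$-invariant tends to infinity with $n$.
\end{proof}

\section{Rational surfaces with square-zero elliptic curves}\label{sec-rational}

In this section $X$ is a smooth projective rational surface, $E\subset X$ is a smooth square-zero elliptic curve, and $M=X-E$. The lattice $\Gamma$ of \ref{model} is the first homology group of the end of $M$.

\subsection{Infinitely many algebraic structures}

\begin{lemma}\label{projective}
Let $(Y,D)$ be a compactification of $M$ in which $D$ is a smooth square-zero elliptic curve. Then $Y$ is projective and $p_g(Y)=q(Y)=0$. The space $H^0(Y,K_Y+D)$ is spanned by a single form $\Omega_Y$, and its residue on $D$ is nowhere zero.
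\end{lemma}
\begin{proof}
Consider the rational Gysin sequence $H_2(X)\to H_0(E)\to H_1(M)\to H_1(X)=0$. The first map is intersection with $E$, so it is onto and $b_1(M)=0$. Since $H_1(M)$ surjects onto $H_1(Y)$, we get $b_1(Y)=0$.

Both $X$ and $Y$ are obtained from $M$ by gluing in $T^2\times D^2$, whose Euler number and signature vanish. By additivity, $X$ and $Y$ have the same Euler number $e$ and the same signature $\sigma$. Thus $\chi(\O_Y)=(e+\sigma)/4=\chi(\O_X)=1$. As $b_1(Y)=0$, we have $q(Y)=0$, hence $p_g(Y)=0$ and $b^+(Y)=1$. So $Y$ carries a line bundle of positive square, and it is projective \cite[Ch.\:IV]{BHPV}. Finally, $H^0(K_Y)=H^1(K_Y)=0$, so the residue map $H^0(K_Y+D)\to H^0(K_D)$ is an isomorphism.
\end{proof}

\begin{theorem}\label{infinitely-many}
The surface $M$ has infinitely many algebraic structures.
\end{theorem}
\begin{proof}
Each Hopf transform $X_v$ is projective by Lemma \ref{projective}. By Lemma \ref{algebraic-iso}, the variety $X_v-E_v$ determines the curve $E_v$. Now apply Lemma \ref{many-grafts}.
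\end{proof}

\subsection{The boundary of a compactification}

\begin{theorem}[{\cite[Thm.\:1.1]{CFSTZ}}]\label{flat}
Let $C$ be a smooth compact connected anticanonical curve with $C^2=0$ on a complex surface, not necessarily compact. Then $\O(C)$ admits a flat Hermitian metric on some neighbourhood of $C$.
\end{theorem}

\subsubsection{}\label{h-theta}
Write $\Omega=\Omega_X$. This form has no zeros near $E$, so $E$ is anticanonical in a neighbourhood of itself. By Theorem \ref{flat}, on a tubular neighbourhood $U$ the curve $E$ has local equations $y_j$ whose ratios are constants of modulus one. We get a pluriharmonic function and a closed holomorphic form on $U-E$:
$$h=-\log|y_j|,\qquad \theta=-2\di h=dy_j/y_j.$$
The function $h$ tends to $+\infty$ at the end of $M$. The unitary flat structure on $N$ is unique, so $y_j/y$ tends to a non-zero constant along $E$. Hence
\begin{equation}\label{theta-periods}
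\int_\gamma\theta=2\pi i\,w(\gamma)\quad\text{for all }\gamma\in\Gamma.
\end{equation}

\begin{proposition}\label{boundary}
Let $(Y,D)$ be any minimal compactification of $M$. Then $D$ is a smooth square-zero elliptic curve. Its meridian $v\in\Gamma$ is primitive and satisfies $w(v)>0$. The form $\Omega_Y$ is a constant multiple of $\Omega$.
\end{proposition}
\begin{proof}
The curve $D$ is connected because $M$ has one end. Let $D_i$ be its components, and let $V$ be a regular neighbourhood of $D$ with $V-D\subset U-E$.

\hfill

{\bf Step 1.} The function $-h$ tends to $-\infty$ along $D$, so it extends to a plurisubharmonic function on $V$. The closed positive current $\frac i\pi\di\db(-h)$ is supported on $D$. Hence it is a divisor $Z=\sum a_iD_i$ with real $a_i\ge0$. If $f_i$ are local equations of the $D_i$, then $h+\sum a_i\log|f_i|$ is pluriharmonic across $D$. Since $h$ is unbounded near each point of $D$, all $a_i$ are positive.

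The current $Z$ is exact on $V$, so $Z\cdot D_j=0$ for all $j$. By the linear algebra of Zariski's lemma, the intersection form on the span of the $D_i$ is negative semi-definite with kernel $\R Z$.

\hfill

{\bf Step 2.} The sequence of the pair $(V,V-D)$, with real coefficients, reads
$$0\to H^1(D)\to H^1(V-D)\to H_2(D)\to H^2(D)\to H^2(V-D).$$
The map $H_2(D)\to H^2(D)$ is the intersection form, so its kernel is a line. The cohomology of $V-D$ is that of the end of $M$, that is, of $T^3$. Therefore $b_1(D)=2$.

Since $K_X\cdot E=0$, the class $c_1(M)$ vanishes on $U-E$, hence on $V-D$. By exactness, $c_1(K_Y)|_V$ is a linear combination of the classes of the $D_i$. Therefore $K_Y\cdot Z=0$.

\hfill

{\bf Step 3.} Suppose that $D$ is reducible. Then $D_i^2<0$ for all $i$, and minimality gives $K_Y\cdot D_i\ge0$. As $K_Y\cdot Z=0$, every $D_i$ is a smooth rational $(-2)$-curve. By Step 1 they form an affine Dynkin diagram. This gives $b_1(D)\le1$, a contradiction.

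So $D$ is irreducible with $D^2=K_Y\cdot D=0$. It has arithmetic genus one and $b_1=2$, hence it is a smooth elliptic curve. Its punctured neighbourhood is homotopy equivalent to $T^2\times S^1$, with the meridian $v$ as second factor, so $v$ is primitive. Write $Z=aD$. The form $\theta$ has a simple pole along $D$ with residue $a$, and (\ref{theta-periods}) gives $w(v)=a>0$.

\hfill

{\bf Step 4.} Lemma \ref{projective} now provides the form $\Omega_Y$. If $f$ is a local equation of $D$, then $e^{-2h}\,\Omega_Y\wedge\bar\Omega_Y$ is comparable to $|f|^{2a-2}$ times a smooth volume form on $Y$. So it is integrable over the end of $M$.

Now read this in $X$. Near a point of $E$ write $\Omega_Y=\varphi\,dx\wedge dy_j/y_j$, with $\varphi$ holomorphic off $E$. Since $e^{-2h}=|y_j|^2$, the integrability says that $\varphi$ is locally square-integrable. Hence $\varphi$ extends holomorphically across $E$. Thus $\Omega_Y\in H^0(X,K_X+E)=\C\Omega$.
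\end{proof}

\subsection{Non-torsion normal bundles}

\begin{proposition}\label{uniqueness}
If $N$ is non-torsion, then two minimal compactifications of $M$ with the same meridian are equivalent.
\end{proposition}
\begin{proof}
Let $(Y,D)$ and $(Y',D')$ have meridian $v$, and put $a=w(v)$. The multivalued function $\eta=\exp(a^{-1}\int\theta)$ has monodromy $\chi(\gamma)=e^{2\pi iw(\gamma)/a}$. By the previous proof, its branches are local equations both of $D$ and of $D'$. No power $\chi^n$ with $n\ne0$ is trivial, because $w(\Gamma)$ contains $1$ and is not contained in $\Q$.

\hfill

{\bf Step 1.} Let $V\subset Y$ be the neighbourhood $\{|\eta|<r\}$ of $D$, with $r$ small. A smooth retraction onto $D$, together with $\eta$, identifies $V$ with a flat disc bundle over $D$. So the universal cover $\tilde V$ has deck group $\Gamma/\Z v$, and $\eta$ fibers it over the disc $\Delta_r$ with connected and simply connected fibers.

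Define a vector field $\xi$ on the end of $M$ by $\iota_\xi\Omega=\theta$. In local coordinates $(x,\eta)$ on $Y$, Proposition \ref{boundary} gives $\Omega=\varphi\,dx\wedge d\eta/\eta$ with $\varphi$ holomorphic and nowhere zero. Hence $\xi=(a/\varphi)\di_x$ extends to a nowhere zero holomorphic field on $V$. It preserves $\eta$, and the level sets of $|\eta|$ are compact, so it is complete. The resulting action of $\C$ on each fiber of $\tilde V\to\Delta_r$ is transitive. It is also free, since the fiber is simply connected.

A holomorphic disc transverse to $D$ gives a section of $\tilde V\to\Delta_r$, after we shrink $r$. We obtain holomorphic coordinates $(s,\eta)\colon\tilde V\simeq\C\times\Delta_r$ in which $\xi=\di_s$. Deck transformations preserve $\xi$, so they have the form
$$\gamma(s,\eta)=(s+c_\gamma(\eta),\ \chi(\gamma)\eta),\qquad c_\gamma\in\O(\Delta_r).$$

\hfill

{\bf Step 2.} The same construction for $Y'$, with the same $r$, gives $V'$, $s'$ and $c'_\gamma$. The sets $V-D$ and $V'-D'$ coincide. The parts of $\tilde V$ and $\tilde V'$ lying over this set are both the covering associated with $\Z v\subset\Gamma$. Identify them so that the functions $\eta$ agree. Since $\xi$ is the same on both, $s'=s+\psi(\eta)$ with $\psi$ holomorphic on $\Delta_r-\{0\}$. Comparing the deck transformations, we find
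$$\psi(\chi(\gamma)\eta)-\psi(\eta)=c'_\gamma(\eta)-c_\gamma(\eta).$$
The right side is holomorphic at $0$. So the Laurent coefficients of $\psi$ satisfy $(\chi(\gamma)^n-1)\psi_n=0$ for all $n<0$ and all $\gamma$. Hence $\psi$ is holomorphic at $0$, and the identity of $M$ extends to a biholomorphism $Y\to Y'$.
\end{proof}

\begin{theorem}\label{non-torsion}
Suppose that $N$ is non-torsion. Then $v\mapsto(X_v,E_v)$ is a bijection from the primitive vectors $v\in\Gamma$ with $w(v)>0$ to the equivalence classes of minimal compactifications of $M$. All of these compactifications are projective, and the set of algebraic structures on $M$ is countably infinite.
\end{theorem}
\begin{proof}
Taking the meridian gives the inverse map, by Propositions \ref{boundary} and \ref{uniqueness}. The remaining claims follow from Lemma \ref{projective}, \ref{alg-to-comp} and Theorem \ref{infinitely-many}.
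\end{proof}

\section{Blow-ups of nine points}\label{sec-nine}

From now on $X=X(\Lambda,u)$ and $M=M(\Lambda,u)$, with no condition on $u$. The curve $E$ is anticanonical, so $\Omega$ has no zeros. We call a pair isomorphic to some $(X(\Lambda,u),E)$ a {\em nine-point pair}.

\subsection{Periods}

\subsubsection{}
The Picard lattice of $X$ has the usual basis $\ell,e_1,\dots,e_9$, and the canonical class is $k=-3\ell+\sum e_i$. We have $k^\perp=\Z k\oplus Q$, where $Q$ consists of the classes in $k^\perp$ that do not involve $e_9$. The lattice $Q$ is the negative definite lattice $E_8$. Restriction of line bundles to $E$ is the homomorphism
$$r_u\colon k^\perp\to\operatorname{Pic}^0(E)=\C/\Lambda,\qquad r_u\Big(d\ell+\sum m_ie_i\Big)=\sum m_iu_i.$$
The next lemma is classical; see \cite{Harb,McM}.

\begin{lemma}\label{compact-torelli}
Suppose that $\Lambda'=c\Lambda$ and $r_{u'}=c\,r_u\circ\phi$, where $c\in\C^*$ and $\phi$ is an isometry of $k^\perp$. Then the pairs $(X(\Lambda,u),E)$ and $(X(\Lambda',u'),E')$ are isomorphic.
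\end{lemma}
\begin{proof}
Rescaling $\Lambda$ and $u$ together does not change the pair. So we may take $c=1$. Replacing $(\phi,u)$ by $(-\phi,-u)$ if needed, we may also assume $\phi(k)=k$. The isometries fixing $k$ form the group $\operatorname{Hom}(Q,\Z)\rtimes O(Q)$, which is the affine Weyl group of $E_8$. It is generated by the reflections in $e_i-e_{i+1}$ and in $\ell-e_1-e_2-e_3$.

Every homomorphism $k^\perp\to\C/\Lambda$ has the form $r_u$. It determines the nine points up to a common translation by a $3$-torsion point, and such a translation is induced by an automorphism of $\P^2$. Hence it suffices to treat one generating reflection.

The reflection in $e_i-e_{i+1}$ exchanges two of the points, and this does not change the pair. The last reflection fixes $r_u$ if $u_1+u_2+u_3\in\Lambda$. Otherwise the length three subscheme $u_1+u_2+u_3$ of the cubic does not lie on a line. The quadratic Cremona transformation based at it then presents the same pair as a nine-point blow-up with the reflected basis.
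\end{proof}

\subsubsection{}\label{period-map}
Put $H=H_2(M,\Z)$, and let $P\colon H\to\C$ be integration of $\Omega$. The Gysin sequence gives
$$0\to R_E\to H\to k^\perp\to0,$$
where $R_E\simeq H_1(E,\Z)$ consists of the tubes over loops in $E$. The radical $R$ of the intersection form on $H$ is the preimage of $\Z k$. It has rank three, and $R/R_E\simeq\Z$.

We can scale $\Omega$ so that $P$ maps $R_E$ isomorphically onto $\Lambda$ and induces $r_u$ on $k^\perp$. This is a standard residue computation (cf.\ \cite{Loo}). The tube over a loop has period $2\pi i$ times the integral of $\operatorname{Res}\Omega$ over the loop. A class in $k^\perp$ is represented by a divisor $C$ transverse to $E$, and $C\cap E$ bounds a $1$-chain on $E$. Remove from $C$ small discs around $C\cap E$ and attach the tube over this chain. The form $\Omega$ vanishes on $C$. The tube contributes the Abel--Jacobi integral of $C\cap E$, up to a fixed sign, which we absorb into $\Omega$.

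\subsubsection{}\label{standard-basis}
Let $\sigma_1,\sigma_2$ be the basis of $R_E$ with periods $\omega_1,\omega_2$. Lift $k$ to $\sigma_3\in R$, and lift a basis of $Q$ to $H$. We may change these lifts by elements of $R_E$, so we can arrange that
\begin{equation}\label{P}
H=\Z\sigma_1\oplus\Z\sigma_2\oplus\Z\sigma_3\oplus Q,\qquad P(\sigma_j)=\omega_j,\qquad P\Big(d\ell+\sum_{i\le8}m_ie_i\Big)=\sum_{i\le8}m_iu_i.
\end{equation}
Here $\omega_3=u_1+\dots+u_9$, as in Theorem \ref{thmB}.

\begin{definition}
Let $(Y,D)$ and $(Y',D')$ be nine-point pairs with period maps $P$ and $P'$. A {\em period isometry} is an isometry $\phi\colon H_2(Y-D,\Z)\to H_2(Y'-D',\Z)$ such that $P'\circ\phi=cP$ for some $c\in\C^*$.
\end{definition}

\begin{corollary}\label{pair-from-periods}
If a period isometry takes $R_D$ onto $R_{D'}$, then $(Y,D)\simeq(Y',D')$.
\end{corollary}
\begin{proof}
It induces an isometry of $k^\perp$, and by \ref{period-map} this isometry satisfies the hypothesis of Lemma \ref{compact-torelli}.
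\end{proof}

\subsection{Classification}

Call a subgroup of $R$ {\em admissible} if it is primitive of rank two and $P$ maps it onto a lattice in $\C$.

\begin{proposition}\label{which-subgroups}
Every minimal compactification $(Y,D)$ of $M$ is a nine-point pair, and its period map on $H$ is proportional to $P$. The subgroups $R_D\subset R$ arising in this way are exactly the admissible ones.
\end{proposition}
\begin{proof}
{\bf Step 1.} By Proposition \ref{boundary}, $\Omega_Y$ is proportional to $\Omega$. This proves the claim about periods. It also shows that $K_Y=-D$. The surface $Y$ is projective with $q=0$ and vanishing plurigenera, so it is rational, and $K_Y^2=0$.

We now argue as in \cite[Prop.\:3.1.4]{AD}. Each $(-1)$-curve meets $D$ transversely in one point. Hence $Y$ is obtained from $\P^2$ or from some $\F_n$ by blowing up points on a smooth anticanonical curve. In the second case $n\le2$, and for $n=2$ this curve misses the negative section. An elementary transformation at the first blown-up point turns $\F_0$ or $\F_2$ into $\F_1$, which contracts to $\P^2$. So $(Y,D)$ is a nine-point pair. By \ref{period-map}, applied to this pair, $R_D$ is admissible.

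\hfill

{\bf Step 2.} The second homology group of the end of $M$ is $\bigwedge^2\Gamma$, and it maps into $R$. The image contains $R_E$ and a parallel copy of $E$, so $\bigwedge^2\Gamma\to R$ is an isomorphism. In the coordinates of Lemma \ref{end-is-cylindrical} we have $\Omega=c\,dz\wedge dw+O(e^{-2\pi t})$ with $c\ne0$. Integrating over flat tori and letting $t\to\infty$, we get
$$P(\gamma\wedge\gamma')=c\,\big(z(\gamma)w(\gamma')-z(\gamma')w(\gamma)\big).$$
Every primitive subgroup of rank two in $\bigwedge^2\Gamma$ equals $\Gamma\wedge v$ for a primitive $v\in\Gamma$. If $w(v)=0$, its periods lie on a real line. So for an admissible subgroup we may choose $v$ with $w(v)>0$. The tubes over loops in the curve $E_v\subset X_v$ form exactly the subgroup $\Gamma\wedge v$.
\end{proof}

\begin{theorem}\label{nine-points}
Let $M=M(\Lambda,u)$, and let $G$ be the group of period isometries from $H$ to itself.
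\begin{enumerate}
\item Up to isomorphism, the minimal compactifications of $M$ are the pairs $(X(\Lambda_g,u_g),E)$ given by (\ref{formula}), with $g\in\GL_3(\Z)$ admissible. The algebraic structures on $M$ are the varieties $M(\Lambda_g,u_g)$.
\item The algebraic structures on $M$ are in bijection with the $G$-orbits of admissible subgroups of $R$. This set is countably infinite.
\item For almost all $(\Lambda,u)$ they are in bijection with the set of all primitive subgroups of rank two in $R$, that is, with $\P^2(\Q)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) For $g\in\GL_3(\Z)$ put $(\sigma_1',\sigma_2',\sigma_3')=(\sigma_1,\sigma_2,\sigma_3)g$. The admissible subgroups are the groups $\Z\sigma_1'+\Z\sigma_2'$ with $g$ admissible. By Proposition \ref{which-subgroups}, it suffices to identify a compactification $(Y,D)$ with $R_D=\Z\sigma_1'+\Z\sigma_2'$.

The first eight entries of $u_g$ are those of $u$, and all nine add up to $\omega_3'=P(\sigma_3')$. Write down (\ref{P}) for $M(\Lambda_g,u_g)$ as well. The map that sends $\sigma_j'$ to the $j$-th basis vector there, and is the identity on $Q$, is a period isometry. It takes $R_D$ to the subgroup of tubes. By Corollary \ref{pair-from-periods}, $(Y,D)\simeq(X(\Lambda_g,u_g),E)$. The claim about algebraic structures follows from \ref{alg-to-comp}.

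\hfill

(2) By Lemma \ref{algebraic-iso}, two minimal compactifications $(Y,D)$ and $(Y',D')$ give the same algebraic structure if and only if they are isomorphic. An isomorphism restricts to an automorphism of $M$, which induces an element of $G$ taking $R_D$ to $R_{D'}$. The converse is Corollary \ref{pair-from-periods}. The set of orbits is infinite by Theorem \ref{infinitely-many}.

\hfill

(3) For almost all $(\Lambda,u)$ every $g$ is admissible and $\omega_1,\omega_2,\omega_3$ are linearly independent over $\bar\Q$. Let $\phi\in G$ satisfy $P\circ\phi=cP$. Then $c$ is an eigenvalue of $\phi|_R$, so it is algebraic. Also $c\omega_1$ is an integral combination of the $\omega_j$, so $c\in\Z$. As $P$ is injective on $R$, we get $\phi|_R=c=\pm1$. Hence $G$ preserves every subgroup of $R$.
\end{proof}

\subsubsection{}
To make the Torelli theorem explicit, put
$$\Pi=\Lambda+\Z(u_1+\dots+u_9)=P(R),$$
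and let $\bar r_u\colon Q\to\C/\Pi$ be the reduction of $r_u|_Q$ modulo $\Pi$. Define $\Pi'$ and $\bar r_{u'}$ in the same way from $(\Lambda',u')$.

\begin{theorem}\label{torelli}
The following are equivalent:
\begin{enumerate}
\item the surfaces $M=M(\Lambda,u)$ and $M'=M(\Lambda',u')$ are biholomorphic;
\item there is a period isometry $H_2(M,\Z)\to H_2(M',\Z)$;
\item there are $c\in\C^*$ and $s\in O(Q)=W(E_8)$ with $\Pi'=c\Pi$ and $\bar r_{u'}\circ s=c\,\bar r_u$.
\end{enumerate}
\end{theorem}
\begin{proof}
A biholomorphism makes $X(\Lambda',u')$ a minimal compactification of $M$, so it induces a period isometry by Proposition \ref{which-subgroups}. Conversely, the preimage of $R_{E'}$ under a period isometry is admissible. It therefore equals $R_D$ for some minimal compactification $(Y,D)$ of $M$. Corollary \ref{pair-from-periods} gives $Y-D\simeq M'$. Thus (1) and (2) are equivalent.

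A period isometry maps $R$ onto the radical $R'$ of $H_2(M',\Z)$ and induces an isometry $s$ of $H/R=Q$. So (2) implies (3). Now assume (3). The maps $cP|_R$ and $P'|_{R'}$ are surjections from $\Z^3$ onto the same free abelian group $\Pi'$. Hence they differ by an isomorphism $R\to R'$. Use the splittings (\ref{P}), and choose a homomorphism $\nu\colon Q\to R'$ with $P'\circ\nu=cP|_Q-P'\circ s$. Extending $R\to R'$ by $s+\nu$ on $Q$ gives a period isometry.
\end{proof}

\subsection{Two examples}

\subsubsection{}\label{uncountable}
Countability can fail for more general rational surfaces. Take $\sum u_i\in\Lambda$, with four of the nine points in general position. Then $\operatorname{Aut}(X)$ acts faithfully on $\operatorname{Pic}(X)$, so it is countable. There is a proper elliptic fibration $\pi\colon M\to\C$. The field $\xi$ defined by $\iota_\xi\Omega=d\pi$ is tangent to the fibers, hence complete, and its flow is transitive on a smooth fiber $C$. So the blow-ups $M_p$ of $M$ at the points $p\in C$ are all biholomorphic.

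The only $(-1)$-curve in $M_p$ is the exceptional one. By Lemma \ref{algebraic-iso}, an algebraic isomorphism $M_p\simeq M_{p'}$ therefore comes from an automorphism of $X$ taking $p$ to $p'$. Hence $M_p$ has uncountably many algebraic structures. It is the complement of an elliptic curve with trivial normal bundle in a rational surface.

\subsubsection{}
The group $G$ can act non-trivially on the admissible subgroups. Let $\beta$ be a non-real root of $\beta^3=\beta+1$. It is a unit of $\Z[\beta]$, and $|\beta|\ne1$. Take $\Lambda=\Z+\Z\beta$ and $u_i\in\Q(\beta)$ with $\sum u_i=\beta^2$. Then $\Pi=\Z[\beta]$ and $\bar r_u$ is torsion, so $\beta^n\bar r_u=\bar r_u$ for some $n>0$. As in the last proof, there is $\phi\in G$ with $P\circ\phi=\beta^nP$.

The compactification with $R_D=\phi(R_E)$ is isomorphic to $(X,E)$. This gives a holomorphic automorphism of $M$ that takes $R_E$ to $\phi(R_E)$. It multiplies $\Omega$ by a number $c$ with $c\Lambda=\beta^n\Lambda$, so $|c|\neq1$. This automorphism is not regular for any algebraic structure on $M$, because a regular automorphism preserves one of the lattices $P(R_{D'})$ and so has $|c|=1$.

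\section{The analytic Grothendieck ring}\label{sec-K}

\stepcounter{subsection}

\subsubsection{}
Following \cite{AD}, let $K_0^{an}$ be the quotient of $K_0(\mathrm{Var}_\C)$ by the differences of classes of biholomorphic varieties. These differences span an ideal, so $K_0^{an}$ is a ring. Put $\LL=[\A^1]$.

We use Serre's example \cite[Ch.\:VI, \S3]{Hart} together with its group structure \cite{MM}. The universal vector extension $A^\natural$ of an abelian variety $A$ of dimension $n$ is an algebraic group and a Zariski locally trivial $\A^n$-bundle over $A$. As a complex Lie group it is $H_1(A,\C)/H_1(A,\Z)\simeq(\C^*)^{2n}$.

\begin{theorem}\label{K-zero}
In $K_0^{an}$ we have $\LL=1$, and $[A]=0$ for every abelian variety $A$ of positive dimension.
\end{theorem}
\begin{proof}
{\bf Step 1.} Let $E$ be an elliptic curve and let $T=\mathbb G_m^2$. An isomorphism of Lie groups $E^\natural\simeq T$ commutes with the inversion $\iota$. So the varieties $E^\natural/\iota$ and $T/\iota$ are biholomorphic. We compute their classes in $K_0(\mathrm{Var}_\C)$.

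The map $E^\natural/\iota\to E/\iota=\P^1$ is an affine line bundle away from the four branch points. Each of the four remaining fibers is $\A^1/{\pm1}\simeq\A^1$. Hence $[E^\natural/\iota]=\LL^2+\LL$.

The first coordinate gives a map $T/\iota\to\mathbb G_m/\iota=\A^1$. Its fibers over the two branch points are affine lines. Put $C=\mathbb G_m-\{\pm1\}$. The rest of $T/\iota$ is the complement of the curve $(C\times\{0,\infty\})/\iota\simeq C$ in the $\P^1$-bundle $(C\times\P^1)/\iota$ over $C/\iota$. This bundle has the section $(C\times\{1\})/\iota$, so it is Zariski locally trivial. Hence
$$[T/\iota]=2\LL+(\LL-2)(\LL+1)-(\LL-3)=\LL^2+1.$$
Comparing the two classes gives $\LL=1$ in $K_0^{an}$.

\hfill

{\bf Step 2.} If $\dim A=n>0$, then $[A]=\LL^n[A]=[A^\natural]=(\LL-1)^{2n}=0$ in $K_0^{an}$.
\end{proof}

\subsubsection{}
Two questions remain. The first is the second half of \cite[Problem 2]{AD}. The second asks whether Proposition \ref{uniqueness} holds for an arbitrary germ of a surface along an elliptic curve, where the function $h$ need not exist.

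\begin{problem}
Is the Euler characteristic $K_0^{an}\to\Z$ injective?
\end{problem}

\begin{problem}
Let $E$ be a square-zero elliptic curve with non-torsion normal bundle on a non-compact surface $S$. Is every filling of the end of $S-E$ at $E$ by an elliptic curve determined by its meridian?
\end{problem}

\end{document}
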